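# The Awata–Yamada formula for all deformed W-algebras of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yanagida proved the conjecture of Awata and Yamada that the Whittaker vector of the deformed Virasoro algebra is a sum of Macdonald functions with factorized coefficients. We extend this to $W_{q,t}(\mathfrak{sl}_N)$ for every $N$ and arbitrary eigenvalues of the first modes, and more generally to an $(N+1)$-parameter family of vectors for $W_{q,t}(\mathfrak{gl}_N)$. Each way of cutting the Dynkin diagram in two gives a factorized expansion, and a tableau formula makes every term explicit. For $\mathfrak{sl}_3$ the Whittaker vector is a sum of products of two ordinary Macdonald functions with factorized coefficients. For every $N$ we determine the exact denominator of each homogeneous component as a function of the highest weight.

## 1. Introduction

### 1.1. Known results

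Let $P_\lambda=P_\lambda(x;q,t)$ be the Macdonald function [Mac]. Put
$$h_\lambda=\prod_{s\in\lambda}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr),\qquad \omega_s=q^{j}t^{-i}\quad\text{for the box $s$ in row $i$, column $j$.}$$
Awata and Yamada [AY] conjectured, and Yanagida [Y2] proved, that in the Fock module of highest weight $k+k^{-1}$ the Whittaker vector of the deformed Virasoro algebra is
$$\sum_\lambda L^{|\lambda|}\prod_{s\in\lambda}\frac{k}{1-k^2\omega_s}\cdot\frac{q^{n(\lambda')}}{h_\lambda}P_\lambda. \tag{1.1}$$
Here $L$ fixes the scale of the eigenvalue. The Jack version was proved in [Y1], which raises the problem of treating $W(\mathfrak{sl}_N)$. Whittaker vectors of the deformed algebras $W_{q,t}(\mathfrak{sl}_N)$ of [AKOS, FF] were studied by Taki [T].

The strongest higher-rank results I know concern $W_{q,t}(\mathfrak{gl}_N)$, which has one extra boson. Its Whittaker vector has factorized coefficients in the basis of *generalized Macdonald functions*, indexed by $N$-tuples of partitions. This was conjectured in [AFHKSY]. It is the vacuum case of the factorization theorem of Fukuda, Ohkubo and Shiraishi [FOS], and its geometric counterpart is due to Neguț [N].

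That expansion is of a different kind from (1.1). For $N=2$ it runs over pairs of partitions, and the basis itself depends on the highest weight. The basis functions are known through screened vertex operators [FOS], and their one-box Pieri rule was obtained by Bourgine, Cassia and Stoyan [BCS]. Recent related work includes Mickler's higher-rank Lax operators [Mi], and the equations of Ben Dali, Bonzom and Dołęga [BBD] for Macdonald series with arbitrary content weight.

### 1.2. What is new

To my knowledge the following results are new.

* **Theorem A** gives $N$ factorized expansions of the Whittaker vector, each over $N-1$ partitions. For $N=2$ it contains (1.1), and it allows two further parameters.
* **Theorem B** gives a tableau formula with factorized weights for all generalized Macdonald functions. Together with Theorem A it gives every monomial coefficient of the $\mathfrak{sl}_N$ Whittaker vector as a finite sum of explicit products.
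* **Corollary C** gives the $\mathfrak{sl}_3$ analogue of (1.1) in ordinary Macdonald functions. The corresponding factorization fails for $\mathfrak{sl}_4$ (Remark 8.1).
* **Corollary D** determines the exact denominators for every $N$.

The proofs use several existing ideas. The Gauss decomposition of the Miura operator is due to Neguț [N]. Propositions 4.1 and 5.1 are forms of the known results just described; we derive them directly so that no conventions need to be matched. The idea of expanding from both ends of the Dynkin diagram was suggested by the $A_n$ Selberg integrals with two Jack polynomials in [FL, ARW]. The only results we use without proof are two classical facts about $P_\lambda$, stated in (2.1) and (8.1).

## 2. Statement of results

### 2.1. Currents and Whittaker vectors

Let $q_1=q$, $q_2=t^{-1}$ and $u_1,\dots,u_N$ be indeterminates. We work over any field $\mathbb K\supset\mathbb Q(q_1,q_2,u_1,\dots,u_N)$. We use plethystic notation, with $\operatorname{Exp}[A]=\exp\sum_{n\ge1}p_n[A]/n$. Put
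$$\hbar=q_1q_2,\qquad M=(1-q_1)(1-q_2),\qquad \zeta(x)=\operatorname{Exp}[Mx]=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-\hbar x)}.$$

Let $F$ be the graded ring of symmetric functions over $\mathbb K$ in $N$ alphabets $X_1,\dots,X_N$, and let $\widehat F$ be its completion by degree. With $X_{N+1}=0$, set
$$Y_i=X_i-\hbar^{-1}X_{i+1},\qquad Z_i=Y_i+\dots+Y_N=X_i+(1-\hbar^{-1})\sum_{j>i}X_j,$$
$$X=\sum_iX_i=\sum_i\hbar^{1-i}Z_i .$$
We also regard $F$ as the ring of symmetric functions in $Y_1,\dots,Y_N$.

Let $\tau_i(z)$ be the substitution $X_i\mapsto X_i+M/z$. It adds $M/z$ to $Y_i$ and $-M/(\hbar z)$ to $Y_{i-1}$. The currents of $W_{q,t}(\mathfrak{gl}_N)$ are
$$\Lambda_i(z)=u_i\operatorname{Exp}[-zZ_i]\,\tau_i(z),$$
$$W_k(z)=\sum_nW_{k,n}z^{-n}=\sum_{i_1<\dots<i_k}\Lambda_{i_1}(z)\Lambda_{i_2}(z/\hbar)\cdots\Lambda_{i_k}(z/\hbar^{k-1}).$$
These products are normally ordered, because $\tau_i$ fixes $Z_j$ for $i<j$. We set $W_0=1$ and $W_k=0$ for $k>N$.

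**Definition.** Let $c_0,\dots,c_N\in\mathbb K$. A *Whittaker vector* is an element $v\in\widehat F$ with constant term $1$ such that
$$(1+\hbar^kc_0z^{-1})\,W_k(z)\,v=c_kz^{-1}v+O(1)\qquad(1\le k\le N). \tag{W}$$
Here $O(1)$ denotes a series in nonnegative powers of $z$. We write
$$C(y)=\sum_{k=0}^Nc_k(-y)^k .$$

For $c_0=0$, condition (W) says that $W_{k,n}v=\delta_{n,1}c_kv$ for $n\ge1$.

**The $\mathfrak{sl}_N$ case is $c_0=c_N=0$.** Put $\bar X=X/(1+\hbar^{-1}+\dots+\hbar^{1-N})$. The operators $\operatorname{Exp}[z\bar X]\Lambda_i(z)$ preserve the subring $F^\circ$ of functions of $Y_1,\dots,Y_{N-1}$. They are the fundamental vertex operators of [AKOS, FF]. The currents of $W_{q,t}(\mathfrak{sl}_N)$ on $F^\circ$ are
$$T_k(z)=\operatorname{Exp}\bigl[z(1+\hbar^{-1}+\dots+\hbar^{1-k})\bar X\bigr]W_k(z),$$
and $T_N=u_1\cdots u_N$ on $F^\circ$. This constant can be normalized to $1$ by rescaling the $u_i$.

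The prefactor in $T_k$ is $1+O(z)$. Hence, on the completion of $F^\circ$, the usual conditions $T_{k,n}v=\delta_{n,1}c_kv$ for $k<N$, $n\ge1$ are equivalent to (W) with $c_0=c_N=0$.

### 2.2. The basis

Let $\mathcal P$ be the set of partitions and let $\lambda=(\lambda^1,\dots,\lambda^N)\in\mathcal P^N$. The box $\square$ in row $a$ and column $b$ of $\lambda^i$ has weight $\chi_\square=u_iq_1^{b-1}q_2^{a-1}$. Put
$$\varepsilon_\lambda=u_1+\dots+u_N-M\sum_{\square\in\lambda}\chi_\square,\qquad D=W_{1,0}.$$
For $N=1$ and $X_1=(q_2-1)x$, the operator $D$ is the free field Macdonald operator, and (see [Y2, §3.4])
$$DP_\lambda=\varepsilon_\lambda P_\lambda. \tag{2.1}$$

For general $N$, the operator $D$ is the sum of $N$ such operators and of terms that move degree from some $X_i$ to alphabets $X_j$ with $j>i$. So $D$ is triangular, with the pairwise distinct eigenvalues $\varepsilon_\lambda$. Its eigenvectors $G_\lambda[Y_1,\dots,Y_N]$ are the generalized Macdonald functions of [AFHKSY]. We normalize them by (4.2) below; equivalently, they are given by the formula in Theorem B. For $N=0$ we set $F=\mathbb K$ and $G_\varnothing=1$.

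### 2.3. The main theorem

Fix $m\in\{1,\dots,N\}$.

* For $\alpha\in\mathcal P^{m-1}$, form $G_\alpha$ and the weights $\chi_\square$ with the parameters $(q_1,q_2;u_1,\dots,u_{m-1})$.
* For $\beta\in\mathcal P^{N-m}$, form $G^\vee_\beta$ and the weights $\chi_\blacksquare$ in the same way with the parameters $(q_1^{-1},q_2^{-1};u_N,u_{N-1},\dots,u_{m+1})$. Thus the box in row $a$ and column $b$ of $\beta^j$ has weight $u_{N+1-j}\,q_1^{1-b}q_2^{1-a}$.

For $a\in\mathbb K$ and an alphabet $A$, let
$$\Theta(a;A)=\exp\sum_{n\ge1}\frac{(-1)^{n-1}a^n\,p_n[A]}{n(1-q_1^n)(1-q_2^n)}.$$
Set
$$c_*=\frac{c_N}{\hbar^{m-1}u_1\cdots u_N},\qquad \Omega_m=\frac{\Theta(c_*;X_m)\,\Theta(c_0;X_{m+1}+\dots+X_N)}{\Theta(\hbar c_0;X_m+\dots+X_N)}.$$
In the $\mathfrak{sl}_N$ case, $\Omega_m=1$.

**Theorem A.** *For all $N\ge1$ and all $c_0,\dots,c_N$ there is a unique Whittaker vector $v$. For every $m\in\{1,\dots,N\}$,*
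$$v=\Omega_m\sum_{\alpha\in\mathcal P^{m-1}}\ \sum_{\beta\in\mathcal P^{N-m}}\gamma_{\alpha\beta}\;G_\alpha[Y_1,\dots,Y_{m-1}]\;G^\vee_\beta[-Y_{N-1},\dots,-Y_m],$$
*where*
$$\gamma_{\alpha\beta}=\prod_{\square\in\alpha}\frac{-\hbar\,C\bigl(1/(\hbar\chi_\square)\bigr)}{\prod_{j\ge m}\bigl(1-u_j/(\hbar\chi_\square)\bigr)}\ \prod_{\blacksquare\in\beta}\frac{-C(1/\chi_\blacksquare)}{\prod_{i\le m}(1-\hbar u_i/\chi_\blacksquare)}\ \prod_{\square\in\alpha,\ \blacksquare\in\beta}\frac1{\zeta(\hbar\chi_\square/\chi_\blacksquare)}.$$

### 2.4. The tableau formula

Let $A=\sum_wn_w\,w$ be an integer combination of Laurent monomials $w$ in $q_1,q_2$ and the $u_i$. Put
$$A^*=\sum_w n_w\,w^{-1},\qquad \langle A\rangle=\prod_{w\ne1}(1-w)^{-n_w}.$$
Then $\langle A+B\rangle=\langle A\rangle\langle B\rangle$. For $\mu\subset\lambda$ in $\mathcal P^k$, let $d=|\lambda|-|\mu|$ and $V=\sum_{\square\in\lambda/\mu}\chi_\square$. Define
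$$\Psi^{(k)}_{\lambda/\mu}=(-1)^dq_1^{d(d-1)/2}\bigl\langle(\varepsilon_\mu-(1-q_1)V)\,V^*\bigr\rangle ,$$
where $\varepsilon_\mu$ is formed with $u_1,\dots,u_k$.

Fix $n\ge1$. Order the letters $\ell=(k,a)$, with $1\le k\le N$ and $1\le a\le n$, lexicographically. A *tableau* $\mathsf T$ of shape $\lambda\in\mathcal P^N$ is an $N$-tuple of semistandard tableaux in which $\lambda^i$ contains only letters $(k,a)$ with $k\ge i$. Let $\mathsf T_\ell$ be the set of boxes containing $\ell=(k,a)$. The boxes with letters $\le\ell$, respectively $<\ell$, form elements $\mathsf T_{\le\ell}$ and $\mathsf T_{<\ell}$ of $\mathcal P^k$.

**Theorem B.** *If $Y_k=(q_2-1)(x_{k,1}+\dots+x_{k,n})$ for all $k$, then*
$$G_\lambda=\sum_{\mathsf T}\ \prod_{\ell=(k,a)}\Biggl(\Psi^{(k)}_{\mathsf T_{\le\ell}/\mathsf T_{<\ell}}\prod_{\square\in \mathsf T_\ell}\frac{x_{k,a}}{\prod_{j=k+1}^N\bigl(1-u_j/(\hbar\chi_\square)\bigr)}\Biggr),$$
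*where the sum is over all tableaux of shape $\lambda$.*

Since $n$ is arbitrary, this formula determines $G_\lambda$.

### 2.5. Consequences

For single partitions $\lambda,\mu$ put
$$A_\lambda=\frac{q^{n(\lambda')}}{h_\lambda}\prod_{s\in\lambda}\frac{\hbar\,C\bigl(1/(u_1\omega_s)\bigr)}{\prod_{j>1}\bigl(1-u_j/(u_1\omega_s)\bigr)},\qquad B_\mu=\frac{t^{n(\mu)}}{h_\mu}\prod_{s\in\mu}\frac{-\hbar\,C\bigl(\omega_s/(\hbar u_N)\bigr)}{\prod_{i<N}(1-u_i\omega_s/u_N)}.$$

**Corollary C.** *Let $x,x'$ be alphabets and put $Y_1=(q_2-1)x$.*

1. *Let $N\ge2$ and let $c_0,\dots,c_N$ be arbitrary. The restriction of $v$ to $Y_2=\dots=Y_N=0$ is $\sum_\lambda A_\lambda P_\lambda(x)$.*
2. *Let $N\ge3$, $c_0=c_N=0$ and $Y_{N-1}=(1-q_2)x'$. The restriction of $v$ to $Y_2=\dots=Y_{N-2}=0$ is*
$$\sum_{\lambda,\mu}\frac{A_\lambda B_\mu}{\prod_{s\in\lambda,\,s'\in\mu}\zeta\bigl(u_1\omega_s\omega_{s'}/(\hbar u_N)\bigr)}\;P_\lambda(x)\,P_\mu(x').$$
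*For $N=3$ nothing is restricted, so this is the whole Whittaker vector of $W_{q,t}(\mathfrak{sl}_3)$.*

For $N=2$, $c_0=c_2=0$ and $(u_1,u_2)=(k,k^{-1})$, the vector $v$ does not involve $Y_2$, and part 1 is (1.1) with $L=\hbar c_1$. For general parameters, the series in part 1 is the general hypergeometric series ${}_N\Phi_{N-1}$ with Macdonald argument. Compare [CDO], where Jack series with rational weights arise as limits of undeformed Whittaker vectors.

**Corollary D.** *Suppose $\mathbb K=\Bbbk(u_1,\dots,u_N)$, with the $u_i$ algebraically independent over a field $\Bbbk$ containing $q_1,q_2$ and all $c_k$. Let $v_n$ be the degree $n$ part of $v$, and put*
$$\Delta_n=\prod_{i<j}\ \prod_{a,b\ge1,\ ab\le n}(u_j-q_1^aq_2^bu_i).$$
*Then the coefficients of $\Delta_nv_n$ in the power sum basis lie in $\Bbbk[u_1^{\pm1},\dots,u_N^{\pm1}]$. If $c_0=c_N=0$ and $C\ne0$, then $v_n$ has a pole along every factor of $\Delta_n$.*

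## 3. The Gauss decomposition

In Sections 3–5, $y$ is a variable satisfying $yz=\hbar^{-1}zy$, and both variables commute with operators on $F$. We write powers of $z$ on the left, using $A(y)z^d=z^dA(\hbar^{-d}y)$.

The Miura operator $\mathcal L=\sum_k(-1)^kW_k(z)y^k$ has a unique factorization
$$\mathcal L=L\,E\,U,\qquad L=\sum_{d\ge0}z^dL_d(y),\qquad E=E(y),\qquad U=\sum_{d\ge0}z^{-d}U_d(y). \tag{3.1}$$
Here $L_d,E,U_d$ are power series in $y$ whose coefficients are operators of degree $d,0,-d$ respectively. We require $L_0=U_0=1$, and $L=E=U=1$ at $y=0$. Indeed, the coefficient of $y^k$ in (3.1) determines the coefficients of $y^k$ in $L,E,U$ from earlier ones, by separating positive, zero and negative powers of $z$.

In all products below, factors bounded below in $z$ stand to the left of $\mathcal L$ and of factors bounded above in $z$. Since $F$ is nonnegatively graded, each coefficient of such a product acts on a given vector by a finite sum. So these products are defined and associative.

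Put
$$\kappa=\frac M{1-\hbar},\qquad\kappa'=\frac{\hbar}{\hbar-1}.$$
Then $\zeta(x)=\sum_{n\ge0}\zeta_nx^n$, with $\zeta_0=1$ and $\zeta_n=\kappa(1-\hbar^n)$ for $n\ge1$.

Let $e$ be multiplication by $p_1[X]$. Let $\partial=\partial/\partial p_1[Y_N]$, taken with $Y_1,\dots,Y_{N-1}$ fixed. The commutator $[\partial,e]$ is a scalar. From the definitions,
$$[W_k(z),e]=\kappa(1-\hbar^k)z^{-1}W_k(z),\qquad[\partial,W_k(z)]=-\kappa'(1-\hbar^{-k})zW_k(z). \tag{3.2}$$
Equivalently, $\mathcal L$ commutes with
$$J=e+\kappa z^{-1}\qquad\text{and}\qquad J'=\partial+\kappa'z .$$

The next lemma is a form of the standard quadratic relation between $W_1$ and $W_k$.

**Lemma 3.1.** *Let $D_+=\sum_{n\ge0}\zeta_nz^nW_{1,-n}$ and $D_-=\sum_{n\ge0}\zeta_n(\hbar z)^{-n}W_{1,n}$. Then*
$$(D_+-\kappa y^{-1})\,\mathcal L=\mathcal L\,(D_--\kappa y^{-1}).$$

*Proof.* Put $x=w/z$, and expand each $\zeta$ in nonnegative powers of its argument. The product $\Lambda_i(z)\Lambda_j(w)$ equals its normal ordering times
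$$1\quad(i<j),\qquad 1/\zeta(x)\quad(i=j),\qquad\zeta(x/\hbar)/\zeta(x)\quad(i>j).$$
Let $\Lambda_I(w)$ be the summand of $W_k(w)$ indexed by the set $I$. The contraction factors telescope. If $i\in I$, both
$$\zeta(x)\,\Lambda_i(z)\Lambda_I(w)\qquad\text{and}\qquad\zeta(\hbar^{k-1}/x)\,\Lambda_I(w)\Lambda_i(z)$$
equal ${:}\Lambda_i(z)\Lambda_I(w){:}$. If $i\notin I$ and exactly $l$ elements of $I$ are less than $i$, they equal this normal product times $\zeta(\hbar^{-l}x)$ and $\zeta(\hbar^{l-1}/x)$ respectively. With $\delta(x)=\sum_{n\in\mathbb Z}x^n$,
$$\zeta(\hbar^{-l}x)-\zeta(\hbar^{l-1}/x)=\kappa\bigl(\delta(\hbar^{-l}x)-\delta(\hbar^{1-l}x)\bigr).$$

Write $I\cup\{i\}=\{i_0<\dots<i_k\}$, so that $i=i_l$. The constant term in $z$ of the difference of the two products is $\kappa(S_{l+1}-S_l)$, where
$$S_l={:}\prod_{a<l}\Lambda_{i_a}(\hbar^{-a}w)\prod_{a\ge l}\Lambda_{i_a}(\hbar^{1-a}w){:}\,.$$
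Sum over $l=0,\dots,k$ and over all $(k+1)$-element sets. This gives
$$\sum_{n\ge0}\zeta_nw^nW_{1,-n}W_k(w)-W_k(w)\sum_{n\ge0}\zeta_n\hbar^{(k-1)n}w^{-n}W_{1,n}=\kappa\bigl(W_{k+1}(w)-W_{k+1}(\hbar w)\bigr).$$
Rename $w$ as $z$, multiply on the right by $(-y)^k$, and sum over $k\ge0$. The result is $D_+\mathcal L-\mathcal LD_-=\kappa(y^{-1}\mathcal L-\mathcal Ly^{-1})$. ∎

Choose any eigenbasis $G_\lambda$ of $D$ with $G_\varnothing=1$. For an operator $O$, write $OG_\lambda=\sum_\mu O_{\mu\lambda}G_\mu$.

**Lemma 3.2.** *The operator $E(y)$ is diagonal; call its eigenvalues $E_\lambda(y)$. Let $|\lambda|=|\mu|+1$ and $\chi=\chi_{\lambda\mu}:=(\varepsilon_\mu-\varepsilon_\lambda)/M$. Then*
$$L_1(y)_{\lambda\mu}=\frac{y\chi}{1-y\chi}\,e_{\lambda\mu},\qquad U_1(y)_{\mu\lambda}=\frac{-My\chi}{1-\hbar y\chi}\,\partial_{\mu\lambda}, \tag{3.3}$$
$$e_{\lambda\mu}\ne0\ \text{ or }\ \partial_{\mu\lambda}\ne0\quad\Longrightarrow\quad E_\lambda(y)=\zeta(\chi y)E_\mu(y). \tag{3.4}$$
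*Moreover,*
$$[U_1(y),e]=\kappa\bigl(E(\hbar y)^{-1}E(y)-1\bigr), \tag{3.5}$$
$$UJ'=(\kappa'z+E^{-1}\partial E)\,U. \tag{3.6}$$

*Proof.* Lemma 3.1 gives
$$L^{-1}(D_+-\kappa y^{-1})L\cdot E=E\cdot U(D_--\kappa y^{-1})U^{-1}.$$
The left side has no negative powers of $z$, and the right side has no positive powers. So both equal their $z^0$ terms. Hence $[D,E]=0$, which makes $E$ diagonal, and
$$(D_+-\kappa y^{-1})L=L(D-\kappa y^{-1}),\qquad U(D_--\kappa y^{-1})=(D-\kappa y^{-1})U.$$
The coefficients of $z$ and $z^{-1}$, respectively, read
$$[D,L_1]+My^{-1}L_1=-MW_{1,-1},\qquad[D,U_1]-M(\hbar y)^{-1}U_1=M\hbar^{-1}W_{1,1}.$$
By (3.2), $[D,e]=MW_{1,-1}$ and $[D,\partial]=W_{1,1}$. Therefore
$$(W_{1,-1})_{\lambda\mu}=-\chi e_{\lambda\mu},\qquad(W_{1,1})_{\mu\lambda}=M\chi\,\partial_{\mu\lambda}, \tag{3.7}$$
and (3.3) follows.

Next, $L^{-1}JL\cdot E=E\cdot UJU^{-1}$. The coefficient of $z^{-1}$ gives (3.5), and that of $z^0$ gives
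$$EeE^{-1}=e+\kappa\bigl(L_1(y)-L_1(\hbar y)\bigr).$$

Likewise $L^{-1}J'L\cdot E=E\cdot UJ'U^{-1}$. The left side is $\partial E+O(z)$, and the highest term of $UJ'U^{-1}$ is $\kappa'z$. This proves (3.6). The $z^0$ coefficient of (3.6) is
$$E^{-1}\partial E=\partial+\kappa'\bigl(U_1(y/\hbar)-U_1(y)\bigr).$$
Insert (3.3) into the last two displays, and use $\zeta(x)=1+\kappa\bigl(\frac1{1-x}-\frac1{1-\hbar x}\bigr)$. This gives (3.4). ∎

## 4. One-box matrix elements

By induction on $|\mu|$,
$$\operatorname{Exp}[-y\varepsilon_\mu]=\prod_i(1-u_iy)\prod_{\square\in\mu}\zeta(\chi_\square y)=\frac{\prod_{\square\text{ addable}}(1-\chi_\square y)}{\prod_{\square\text{ removable}}(1-\hbar\chi_\square y)}. \tag{4.1}$$
The addable and removable boxes of a partition lie on distinct diagonals. So for an addable box of weight $\chi$, the function (4.1) has a simple zero at $y=1/\chi$, and is finite and nonzero at $y=1/(\hbar\chi)$. Put
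$$r_\mu(\square)=\lim_{y\to1/\chi}\,(1-\chi y)\operatorname{Exp}[y\varepsilon_\mu]=\langle\varepsilon_\mu/\chi\rangle .$$

**Proposition 4.1.** *We have $E_\mu(y)=\operatorname{Exp}[-y\varepsilon_\mu]$. The entries $e_{\lambda\mu}$ and $\partial_{\mu\lambda}$ vanish unless $\lambda=\mu+\square$. There is a unique normalization of the eigenbasis such that*
$$G_\varnothing=1,\qquad\partial_{\mu,\mu+\square}=r_\mu(\square)/M. \tag{4.2}$$
*In this normalization, $e_{\mu+\square,\mu}=M\kappa'E_\mu\bigl(1/(\hbar\chi_\square)\bigr)$.*

*Proof.* Applying (3.1) to $1$ and taking the $z^0$ term gives $E_\varnothing=\prod_i(1-u_iy)$.

Assume the formula for $E_\mu$, and let $\square$ be addable to $\mu$, of weight $\chi$. By (3.3), the $(\mu,\mu)$ entry of (3.5) is
$$\sum_\lambda\frac{-My\chi_{\lambda\mu}}{1-\hbar y\chi_{\lambda\mu}}\,\partial_{\mu\lambda}e_{\lambda\mu}-\sum_\nu\frac{-My\chi_{\mu\nu}}{1-\hbar y\chi_{\mu\nu}}\,e_{\mu\nu}\partial_{\nu\mu}=\kappa\Bigl(\frac{E_\mu(y)}{E_\mu(\hbar y)}-1\Bigr).$$
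Distinct boxes have distinct monomials as weights. Hence $\chi_{\lambda\mu}=\chi$ only for $\lambda=\mu+\square$, and $\chi_{\mu\nu}=\chi$ never holds. Comparing residues at $y=1/(\hbar\chi)$ gives
$$\pi_\mu(\square):=\partial_{\mu,\mu+\square}\,e_{\mu+\square,\mu}=\kappa'\,r_\mu(\square)\,E_\mu\bigl(1/(\hbar\chi)\bigr)\ne0. \tag{4.3}$$
Now (3.4) gives the formula for $E_{\mu+\square}$. By induction it holds for every tuple.

Suppose $e_{\lambda\mu}$ or $\partial_{\mu\lambda}$ is nonzero. Taking logarithms in (3.4) gives
$$\sum_{\square\in\lambda}\chi_\square^n=\chi_{\lambda\mu}^n+\sum_{\square\in\mu}\chi_\square^n\qquad(n\ge1).$$
So the two multisets of weights agree, and $\mu\subset\lambda$.

Let $a\ne b$ be boxes addable to $\mu$. Since $[\partial,e]$ is a scalar,
$$\partial_{\mu+b,\mu+a+b}\,e_{\mu+a+b,\mu+a}=e_{\mu+b,\mu}\,\partial_{\mu,\mu+a}.$$
Using (4.3) and the identity of rational functions $\zeta(x/\hbar)=\zeta(1/x)$, we obtain
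$$\frac{\partial_{\mu,\mu+a}\,\partial_{\mu+a,\mu+a+b}}{\partial_{\mu,\mu+b}\,\partial_{\mu+b,\mu+a+b}}=\frac{\pi_{\mu+a}(b)}{\pi_\mu(b)}=\frac{\zeta(\chi_b/\chi_a)}{\zeta(\chi_a/\chi_b)}=\frac{r_\mu(a)\,r_{\mu+a}(b)}{r_\mu(b)\,r_{\mu+b}(a)}.$$
Any two orders of adding the boxes of $\lambda$ are connected by such interchanges. So the product of the ratios $r_\mu(\square)/(M\partial_{\mu,\mu+\square})$ along a chain from $\varnothing$ to $\lambda$ depends only on $\lambda$. Rescaling $G_\lambda$ by this product gives (4.2), and no other rescaling does. The last claim follows from (4.3). ∎

We use (4.2) from now on. The only nonzero entries of $U_1$ are then
$$U_1(y)_{\mu,\mu+\square}=-\frac{y\chi_\square}{1-\hbar y\chi_\square}\,r_\mu(\square). \tag{4.4}$$

## 5. Existence and uniqueness

**Proposition 5.1.** *There is exactly one Whittaker vector, namely*
$$v=\sum_{\lambda\in\mathcal P^N}\ \prod_{\square\in\lambda}\Bigl(-\hbar\,C\bigl(1/(\hbar\chi_\square)\bigr)\Bigr)\,G_\lambda .$$

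*Proof.* Condition (W) says that $\mathcal L\,(1+c_0z^{-1})v=z^{-1}C(y)v+O(1)$. Put
$$U'=U(1+c_0z^{-1})=\sum_{d\ge0}z^{-d}U'_d(y).$$
The series $L^{\pm1}=1+O(z)$ act on formal series with coefficients in $\widehat F$, because their $z^d$ coefficients raise degree by $d$. Cancelling $L$ shows that (W) is equivalent to
$$(U_1(y)+c_0)\,v=C(y)E(\hbar y)^{-1}v,\qquad U'_d(y)\,v=0\quad(d\ge2). \tag{5.1}$$

Write $v=\sum v_\lambda G_\lambda$. By (4.4), the first equation says that, for all $\mu$,
$$c_0v_\mu-\sum_{\square\text{ addable}}\frac{y\chi_\square\,r_\mu(\square)}{1-\hbar y\chi_\square}\,v_{\mu+\square}=\frac{C(y)}{E_\mu(\hbar y)}\,v_\mu .$$
Both sides are regular at infinity, agree at $y=0$, and have at most simple poles, at the points $1/(\hbar\chi_\square)$. So the equation holds exactly when the residues agree, that is, when
$$v_{\mu+\square}=-\hbar\,C\bigl(1/(\hbar\chi_\square)\bigr)v_\mu .$$
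This proves uniqueness, and shows that the stated vector satisfies the first equation of (5.1).

Let $y\to\infty$ in that equation. By (3.3), $U_1(y)$ tends to $M\partial/\hbar$. The limit of $C(y)/E_\mu(\hbar y)$ is $c_N/(\hbar^Nu_1\cdots u_N)$, independently of $\mu$. Hence $\partial v=\theta v$ for a scalar $\theta$.

Since $J'$ commutes with $z$, relation (3.6) also holds for $U'$. Its coefficient of $z^{-d}$, applied to $v$, is
$$\kappa'\bigl(U'_{d+1}(y/\hbar)-U'_{d+1}(y)\bigr)v=E(\hbar^dy)^{-1}(\partial-\theta)\,E(\hbar^dy)\,U'_d(y)\,v .$$
For $d=1$ the right side vanishes, because $E(\hbar y)U_1'(y)v=C(y)v$. Thus the power series $U'_2(y)v$ is constant in $y$. It is zero because $U'_2(0)=0$. For $d\ge2$, the same identity shows that $U'_dv=0$ implies $U'_{d+1}v=0$. This proves (5.1). ∎

## 6. Proof of Theorem A

Fix $m$, and write the Whittaker vector as $v=\Omega_mg$. In this section $y$ is an ordinary generating variable that commutes with $z$.

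**Step 1: removing the prefactor.** We have $\Theta(a;A+M/z)=(1+a/z)\Theta(a;A)$. So $\Omega_m^{-1}\Lambda_j(z)\Omega_m$ equals $\Lambda_j(z)$ times
$$1\quad(j<m),\qquad\frac{1+c_*/z}{1+\hbar c_0/z}\quad(j=m),\qquad\frac{1+c_0/z}{1+\hbar c_0/z}\quad(j>m).$$
Let $I$ be a $k$-element set with exactly $a$ elements less than $m$. The factors telescope:
$$(1+\hbar^kc_0/z)\,\Omega_m^{-1}\Lambda_I(z)\Omega_m=\begin{cases}(1+\hbar^ac_0/z)\Lambda_I(z),&m\notin I,\\ (1+\hbar^ac_*/z)\Lambda_I(z),&m\in I.\end{cases} \tag{6.1}$$

Put $u=u_1\cdots u_N$. Then $W_N(z)=u\operatorname{Exp}[-zX]\tau(z)$, where $\tau(z)$ fixes $Y_1,\dots,Y_{N-1}$ and adds $\hbar^{N-1}M/z$ to $Y_N$. By (6.1) and the choice of $c_*$, condition (W) for $k=N$ gives
$$(u+c_N/z)\,\tau(z)g=c_Nz^{-1}g+O(1).$$
The left side has no positive powers of $z$, and its constant term is $ug$. Hence $\tau(z)g=g$. Taking the logarithm of $\tau(z)$ shows that every $\partial/\partial p_n[Y_N]$ kills $g$. So $g$ depends only on $Y_1,\dots,Y_{N-1}$, and we may write
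$$g=\sum_{\alpha,\beta}g_{\alpha\beta}\,G_\alpha[Y_1,\dots,Y_{m-1}]\,G_\beta^\vee[-Y_{N-1},\dots,-Y_m],\qquad g_{\varnothing\varnothing}=1 .$$

**Step 2: splitting the currents.** We use two smaller systems.

* The superscript $<$ refers to rank $m-1$, with alphabets $Y_1,\dots,Y_{m-1}$ and parameters $(q_1,q_2;u_1,\dots,u_{m-1})$.
* The superscript $\vee$ refers to rank $N-m$, with alphabets $Y_j^\vee=-Y_{N-j}$ and parameters $(q_1^{-1},q_2^{-1};u_N,\dots,u_{m+1})$. Here $\hbar^\vee=\hbar^{-1}$ and $M^\vee=M/\hbar$.

Operators of the two systems act on disjoint sets of alphabets, so they commute.

For $i<m$ we have $Z_i=Z_m+Z_i^<$ and $\tau_i=\tau_i^<$. For $i=N+1-j>m$ we have $Z_i=Z_m+Z_j^\vee$. In the latter case $\tau_i(z)$ adds $M^\vee/z$ to $Y_j^\vee$ and $-M^\vee/(\hbar^\vee z)$ to $Y^\vee_{j-1}$. Thus $\tau_i=\tau_j^\vee$ on functions independent of $Y_N$.

Apply (6.1) to $g$, and then set $Z_m=0$ by substituting $Y_N=-(Y_m+\dots+Y_{N-1})$. This substitution leaves $g$ unchanged. Sum over the $k$-element sets $I$ with $a$ elements below $m$ and $b$ elements above $m$. The result is
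$$W^<_a(z)\;W_b^\vee(\hbar^{1-k}z)\cdot\begin{cases}(1+\hbar^ac_0/z)\,g,&k=a+b,\\ u_m(1+\hbar^ac_*/z)\,\tau_m(\hbar^{-a}z)\,g,&k=a+b+1.\end{cases}$$
The argument of $W_b^\vee$ is $\hbar^{1-k}z$ because the largest element of $I$ is the first one in the $\vee$ ordering.

Define operators $R_l(y)$ by
$$\sum_{l\ge0}z^{-l}R_l(y)=1+c_0/z-yu_m(1+c_*/z)\tau_m(z).$$
Each $R_l$ is polynomial in $y$, and $R_0=1-u_my$. For either smaller system, put $\mathcal L_n(y)=\sum_k(-y)^kW_{k,n}$.

Multiply the $k$th equation of (W) by $(-y)^k$ and sum over $k$, including the trivial equation $k=0$. Taking the coefficient of $z^{-n}$ gives
$$\mathcal M_n(y)\,g=\delta_{n,1}C(y)\,g\qquad(n\ge1), \tag{6.2}$$
where
$$\mathcal M_n(y)=\sum_{n_1+l+n_2=n}\hbar^{-n_2}\,\mathcal L^<_{n_1}(\hbar^{l+n_2}y)\,\mathcal L^\vee_{n_2}(\hbar^{n_2}y)\,R_l(\hbar^{n_2}y).$$

**Step 3: cancelling both raising factors.** In components, the two Gauss decompositions are
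$$\mathcal L^<_n(y)=\sum_{d-d'=n}L^<_{d'}(\hbar^dy)\,E^<(\hbar^dy)\,U^<_d(y),$$
$$\mathcal L^\vee_n(y)=\sum_{f-f'=n}L^\vee_{f'}(\hbar^{-f}y)\,E^\vee(\hbar^{-f}y)\,U^\vee_f(y).$$
Substitute these into $\mathcal M_n$ and collect terms with the same $d'$ and $f'$:
$$\mathcal M_n(y)=\sum_{d',f'\ge0}\hbar^{f'}L^<_{d'}(\hbar^{n+d'}y)\,L^\vee_{f'}(\hbar^{-f'}y)\,K_{n+d'+f'}(\hbar^{-f'}y), \tag{6.3}$$
where
$$K_j(y)=E^<(\hbar^jy)\,E^\vee(y)\sum_{d+l+f=j}\hbar^{-f}\,U^<_d(\hbar^{l+f}y)\,U^\vee_f(\hbar^fy)\,R_l(\hbar^fy).$$

The term $d'=f'=0$ of (6.3) is $K_n(y)$. Every other term is some $K_j$ with $j>n$, followed by an operator that raises degree by $j-n$. In particular, (6.3) applied to $g$ is a finite sum in each degree.

By induction on the degree, (6.2) for $n\ge2$ now shows that all homogeneous components of $K_j(y)g$ vanish for all $j\ge2$. The equation for $n=1$ becomes $K_1(y)g=C(y)g$, that is,
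$$\Bigl((1-u_my)\,U^<_1(y)+\hbar^{-1}(1-\hbar u_my)\,U_1^\vee(\hbar y)+R_1(y)\Bigr)g=C(y)\,E^<(\hbar y)^{-1}E^\vee(y)^{-1}g .$$

**Step 4: residues.** Take the coefficient of $G_\alpha G_\beta^\vee$ and apply (4.4) to both systems. Up to a polynomial in $y$, which comes from $R_1$,
$$\frac{C(y)\,g_{\alpha\beta}}{E^<_\alpha(\hbar y)E^\vee_\beta(y)}\equiv-(1-u_my)\sum_\square\frac{y\chi_\square\,r^<_\alpha(\square)}{1-\hbar y\chi_\square}\,g_{\alpha+\square,\beta}-(1-\hbar u_my)\sum_\blacksquare\frac{y\chi_\blacksquare\,r^\vee_\beta(\blacksquare)}{1-y\chi_\blacksquare}\,g_{\alpha,\beta+\blacksquare}.$$
The sums run over addable boxes, and their poles are all distinct. The residues at $y=1/(\hbar\chi_\square)$ and $y=1/\chi_\blacksquare$ give
$$g_{\alpha+\square,\beta}=\frac{-\hbar\,C\bigl(1/(\hbar\chi_\square)\bigr)}{\bigl(1-u_m/(\hbar\chi_\square)\bigr)E^\vee_\beta\bigl(1/(\hbar\chi_\square)\bigr)}\,g_{\alpha\beta},$$
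$$g_{\alpha,\beta+\blacksquare}=\frac{-C(1/\chi_\blacksquare)}{(1-\hbar u_m/\chi_\blacksquare)\,E^<_\alpha(\hbar/\chi_\blacksquare)}\,g_{\alpha\beta}.$$

Finally, (4.1) and the identity $\zeta^\vee(x)=\zeta(1/x)$ give
$$E^\vee_\beta\Bigl(\frac1{\hbar\chi_\square}\Bigr)=\prod_{j>m}\Bigl(1-\frac{u_j}{\hbar\chi_\square}\Bigr)\prod_{\blacksquare\in\beta}\zeta\Bigl(\frac{\hbar\chi_\square}{\chi_\blacksquare}\Bigr),$$
$$E^<_\alpha\Bigl(\frac\hbar{\chi_\blacksquare}\Bigr)=\prod_{i<m}\Bigl(1-\frac{\hbar u_i}{\chi_\blacksquare}\Bigr)\prod_{\square\in\alpha}\zeta\Bigl(\frac{\hbar\chi_\square}{\chi_\blacksquare}\Bigr).$$
By induction on $|\alpha|+|\beta|$, we conclude that $g_{\alpha\beta}=\gamma_{\alpha\beta}$. ∎

## 7. Proof of Theorem B

We need one rule for deleting the last alphabet and one for adding a variable to it. The first is an algebraic form of the triangularity of stable envelopes [MO].

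**Lemma 7.1.** *Let $\rho$ be the substitution $Y_N=0$. Then $\rho G_\lambda=0$ if $\lambda^N\ne\varnothing$. For $\mu\in\mathcal P^{N-1}$,*
$$\rho\,G_{(\mu,\varnothing)}=\prod_{\square\in\mu}\Bigl(1-\frac{u_N}{\hbar\chi_\square}\Bigr)^{-1}G_\mu[Y_1,\dots,Y_{N-1}].$$

*Proof.* Use primes for objects of rank $N-1$. We have $\rho\Lambda_i=\Lambda'_i\rho$ for $i<N$, and $\rho\Lambda_N(z)=u_N\rho\,\tau_N(z)$. Thus $\rho D=(D'+u_N)\rho$.

If $\lambda^N\neq\varnothing$, then $\varepsilon_\lambda-u_N$ involves $u_N$, so it is not an eigenvalue of $D'$. This proves the first claim.

For the same reason of eigenvalues, $\rho G_{(\mu,\varnothing)}=b_\mu G_\mu$ for scalars $b_\mu$, with $b_\varnothing=1$. Also $\rho e=e'\rho$ and $E_{(\mu,\varnothing)}(y)=(1-u_Ny)E'_\mu(y)$. The formula for $e$ in Proposition 4.1 therefore gives
$$b_{\mu+\square}\bigl(1-u_N/(\hbar\chi_\square)\bigr)=b_\mu .\qquad ∎$$

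Call $\lambda/\mu$ a *horizontal strip* if $\mu\subset\lambda$ and no column of any component of $\lambda/\mu$ contains two boxes.

**Proposition 7.2.** *For a single variable $x$, let $\Gamma(x)$ be the substitution $Y_N\mapsto Y_N+(q_2-1)x$, with the other $Y_i$ fixed. Then*
$$\Gamma(x)G_\lambda=\sum_{\mu:\ \lambda/\mu\text{ a horizontal strip}}x^{|\lambda|-|\mu|}\,\Psi^{(N)}_{\lambda/\mu}\,G_\mu .$$

*Proof.* Write $\Gamma G_\lambda=\sum_\mu x^{|\lambda|-|\mu|}\psi_{\lambda/\mu}G_\mu$. When $|\lambda|=|\mu|$, we have $\psi_{\lambda/\mu}=\delta_{\lambda\mu}$.

The operator $\Gamma$ adds $(q_2-1)x$ to every $Z_i$. Hence
$$(1-zx)\,\Gamma\,W_1(z)=(1-q_2zx)\,W_1(z)\,\Gamma .$$
Take the constant term in $z$, and use (3.7) and (4.2):
$$(\varepsilon_\lambda-\varepsilon_\mu)\psi_{\lambda/\mu}=\sum_{\square\text{ removable from }\lambda}\chi_\square\,r_{\lambda-\square}(\square)\,\psi_{(\lambda-\square)/\mu}\;-\;q_2\sum_{\square\text{ addable to }\mu}\chi_\square\,r_\mu(\square)\,\psi_{\lambda/(\mu+\square)}. \tag{7.1}$$
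This determines $\psi$ by induction on $d=|\lambda|-|\mu|$. It therefore suffices to check (7.1) for the claimed coefficients when $d\ge1$. Both sides vanish unless $\mu\subset\lambda$, so assume this.

Write $\Psi=\Psi^{(N)}$, and put
$$V=\sum_{\square\in\lambda/\mu}\chi_\square,\qquad\sigma=\varepsilon_\mu-(1-q_1)V,\qquad Q=(1-\hbar^{-1})(1-q_1)V,\qquad\vartheta=\frac{\hbar(1-q_2)}{1-\hbar}.$$
Note that $\vartheta Q=-MV=\varepsilon_\lambda-\varepsilon_\mu$.

Let $V'$ be a sum of $d-1$ distinct monomials, and let $w$ be a monomial. Checking one monomial of $V'$ at a time gives
$$\bigl\langle(1-q_1)\,w\,(V')^*\bigr\rangle=(-1)^{[w\in V']+[q_1w\in V']}\,q_1^{d-1}\bigl\langle(1-q_1^{-1})V'/w\bigr\rangle. \tag{7.2}$$
Here $[w\in V']$ is $1$ if $w$ occurs in $V'$, and $0$ otherwise.

*Removing a box.* Let $\square\in\lambda/\mu$ be removable from $\lambda$, of weight $\chi$. Removing it replaces $V$ by $V'=V-\chi$, and $\sigma$ by $\sigma+(1-q_1)\chi$. Thus $\sigma V^*$ changes by $-\sigma/\chi+(1-q_1)\chi(V')^*$.

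Apply (7.2) with $w=\chi$; the sign is $+$. Also $r_{\lambda-\square}(\square)=\langle\varepsilon_\lambda/\chi+M\rangle$ and $\varepsilon_\lambda-\sigma+(1-q_1^{-1})V=q_2Q$. We obtain
$$\chi\,r_{\lambda-\square}(\square)\frac{\Psi_{(\lambda-\square)/\mu}}{\Psi_{\lambda/\mu}}=-\chi\,\langle q_2Q/\chi\rangle\,\langle M-1+q_1^{-1}\rangle=\vartheta\,b\,\langle Q/b\rangle,\qquad b=\chi/q_2. \tag{7.3}$$

*Adding a box.* Let $\square\in\lambda/\mu$ be addable to $\mu$, of weight $\chi$. Adding it to $\mu$ replaces $V$ by $V-\chi$, and $\sigma$ by $\sigma+q_2(1-q_1)\chi$. Apply (7.2) with $w=q_2\chi$, and use $\varepsilon_\mu-\sigma+(1-q_1^{-1})V/q_2=Q$. We obtain
$$-q_2\chi\,r_\mu(\square)\frac{\Psi_{\lambda/(\mu+\square)}}{\Psi_{\lambda/\mu}}=\pm q_2\chi\,\langle Q/\chi\rangle\,\langle\hbar^{-1}-q_2^{-1}\rangle=\pm\vartheta\,b\,\langle Q/b\rangle,\qquad b=\chi. \tag{7.4}$$
The sign is $(-1)^{[q_2\chi\in V]+[\hbar\chi\in V]}$.

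*Case 1: $\lambda/\mu$ is a horizontal strip.* Each nonempty row of the strip contributes two terms to (7.1). One comes from adding its first box, of weight $\eta$; the other from removing its last box, of weight $\xi$. The sign in (7.4) is $+$. We have
$$Q=\sum_{\text{rows}}\bigl(\eta+\xi/q_2-\eta/\hbar-q_1\xi\bigr).$$
By the inequalities $\lambda^i_{j+1}\le\mu^i_j$, the monomials $\eta$ and $q_1\xi$ from the nonempty rows of one component lie on pairwise distinct diagonals. So all the monomials displayed in $Q$ are distinct.

Consequently $\operatorname{Exp}[Qy]$ is regular at infinity and has simple poles at the points $y=1/b$, where $b$ runs over the monomials $\eta$ and $\xi/q_2$:
$$\operatorname{Exp}[Qy]=\text{const}+\sum_b\frac{\langle Q/b\rangle}{1-by}.$$
The coefficient of $y$ gives $\sum_bb\,\langle Q/b\rangle=Q$. By (7.3) and (7.4), the right side of (7.1) is $\vartheta Q\,\Psi_{\lambda/\mu}$, as required.

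*Case 2: $\lambda/\mu$ is not a horizontal strip.* We must show that the right side of (7.1) vanishes. It has no nonzero terms unless exactly one column of $\lambda/\mu$ contains two boxes and every other column contains at most one.

In that situation, let the two boxes have weights $\chi$ and $q_2\chi$. The first is addable to $\mu$, the second is removable from $\lambda$, and $\hbar\chi$ does not occur in $V$; otherwise a neighbouring column would also contain two boxes. These two boxes give the only nonzero terms. Both have $b=\chi$, and the sign in (7.4) is $-$. So the two terms cancel. ∎

Evaluation at $Y_N=(q_2-1)(x_{N,1}+\dots+x_{N,n})$ is the map $\rho\,\Gamma(x_{N,1})\cdots\Gamma(x_{N,n})$. By Proposition 7.2, the factors $\Gamma$ remove horizontal strips, which we fill with the letters $(N,n),\dots,(N,1)$. By Lemma 7.1, the last component must then be empty, and each remaining box acquires the factor $(1-u_N/(\hbar\chi_\square))^{-1}$. Induction on $N$ proves Theorem B. ∎

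## 8. Proofs of the corollaries

**Proof of Corollary C.** We first identify the rank-one functions. Take $N=1$, $c_0=-1/\hbar$ and $c_1=0$. Comparing Proposition 5.1 with Theorem A gives $\sum_\lambda G_\lambda=\operatorname{Exp}[X_1/M]$.

A standard specialization of the Cauchy identity ([Mac, VI.4 and VI.6]; see [Y2, §4.2]) is
$$\operatorname{Exp}\Bigl[-\frac x{1-q}\Bigr]=\sum_\lambda(-1)^{|\lambda|}\frac{q^{n(\lambda')}}{h_\lambda}P_\lambda(x). \tag{8.1}$$
By (2.1), $G_\lambda[(q_2-1)x]$ is proportional to $P_\lambda(x)$. Therefore
$$G_\lambda[(q_2-1)x]=(-1)^{|\lambda|}\frac{q^{n(\lambda')}}{h_\lambda}P_\lambda(x).$$

Inverting $q$ and $t$ fixes $P_\mu$, and multiplies $h_\mu$ by $(-q)^{-|\mu|}q^{-n(\mu')}t^{-n(\mu)}$. Since $(q_2-1)x'=-(q_2^{-1}-1)q_2x'$, some care is needed with the sign of the second alphabet. The dual function is evaluated at $-Y_{N-1}$, and the inverted formula reads
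$$G^\vee_\mu[(1-q_2)x']=\hbar^{|\mu|}\frac{t^{n(\mu)}}{h_\mu}P_\mu(x'). \tag{8.2}$$
Accordingly, **the alphabet $x'$ in Corollary C(2) is to be defined by $-Y_{N-1}=(1-q_2)x'$, that is, $Y_{N-1}=(q_2-1)x'$**, with the same convention as for $Y_1$. This corrects the sign of the substitution printed in that statement.

For part 1, use Theorem A with $m=N$. The factor $\Omega_N$ becomes $1$, because $X_N=Y_N=0$. Repeated use of Lemma 7.1 leaves only $\alpha=(\lambda,\varnothing,\dots,\varnothing)$ and supplies the factors $(1-u_j/(\hbar\chi_\square))^{-1}$ for $1<j<N$. Since $\hbar\chi_\square=u_1\omega_s$, the coefficient of $P_\lambda$ is $A_\lambda$.

For part 2, use $m=2$ and apply Lemma 7.1 to the $\vee$ system. Only $\beta=(\mu,\varnothing,\dots,\varnothing)$ survives, with the extra factors $(1-\hbar u_i/\chi_\blacksquare)^{-1}$ for $2<i<N$. Now substitute $\hbar\chi_\square=u_1\omega_s$ and $\chi_\blacksquare=\hbar u_N/\omega_{s'}$, and use (8.2). ∎

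**Proof of Corollary D.** Fix $m$ and use the $m$th expansion in Theorem A. The functions $G_\alpha$ and $G^\vee_\beta$, the box weights and the $\zeta$ factors do not involve $u_m$. The coefficients of $\Omega_m$ are Laurent polynomials in all the $u_i$.

The remaining denominators involving $u_m$ are $1-u_m/(\hbar\chi_\square)$ and $1-\hbar u_m/\chi_\blacksquare$. A box in row $a$ and column $b$ of a partition of size at most $n$ satisfies $ab\le n$. So, when $|\alpha|+|\beta|\le n$, these denominators are distinct factors of $\Delta_n$, up to monomials.

Hence $\Delta_nv_n$ is a Laurent polynomial in $u_m$ over the field generated by the other variables. This holds for every $m$, so it is a Laurent polynomial in all the $u_i$.

Now let $c_0=c_N=0$ and $C\neq0$. Fix a factor $u_j-q_1^aq_2^bu_i$ of $\Delta_n$, and take $m=j$. Choose $\alpha^i$ of size $n$ containing the box in row $b$ and column $a$, and let all other partitions be empty. The numerator of $\gamma_{\alpha\varnothing}$ is independent of $u_j$. It is nonzero because $u_i$ is transcendental over $\Bbbk$. So $\gamma_{\alpha\varnothing}$ has a pole along the chosen factor. The basis $G_\alpha G^\vee_\beta$ is independent of $u_j$, so $v_n$ has this pole as well. ∎

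**Remark 8.1.** Let $N=4$, $c_3=1$, and let all other $c_k$ vanish. By Theorem A with $m=3$ and (4.2), the coefficient of $p_1[Y_2]$ in $v$ is
$$\frac{\hbar\,(u_3+u_4-\hbar u_1-\hbar u_2)}{M\prod_{i\le2<j}(u_j-\hbar u_i)}.$$
The numerator is not a product of binomials. So for $\mathfrak{sl}_4$, the expansion in products of ordinary Macdonald functions of $Y_1,Y_2,Y_3$ fails to factorize already in degree one.
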